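\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Cube-Root Law for Adversarial SWAP Injection within Shared Quantum Computing Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tenant of a shared quantum computer can occupy well-chosen qubits and thereby force SWAP gates into another tenant's program. The effect has so far been measured on small examples. This paper determines its worst-case cost in circuit depth. Suppose that co-tenants hold a fraction $\rho$ of a square-lattice chip, in arbitrary positions, and that the victim runs a nearest-neighbor circuit of depth $T\ge4$ on $n$ qubits. If $\sqrt n$ is at most a small constant times both $1/\rho$ and the side of the chip, then the optimal compiled depth is $\Theta(T+(\rho nT^2)^{1/3})$ in the worst case. We give an attack that forces this depth and a polynomial-time compiler that achieves it. As a corollary, the optimal dilation for embedding a grid into a grid with $k$ worst-case faults is $\Theta(k^{1/3})$, whereas layouts based on grid minors need radius $\Theta(k)$.
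\end{abstract}

\section{Introduction}\label{sec:intro}
Quantum processors are growing faster than the programs that can run reliably on them. Providers therefore have a reason to place several customers on one chip at the same time~\cite{das}. Each customer's program must then be compiled around the qubits held by the others, and those others may be hostile.

Ovaskainen, Haghparast, and Mikkonen~\cite{survey} survey the resulting threats and call for security-aware compilers. One of the threats is adversarial SWAP injection~\cite{stealthy}, in which an attacker takes the qubits that the victim would most like to use. The evidence for it comes from simulations of a 20-qubit device, and the proposed defense is to detect unusual job submissions. This leaves open how the damage grows with the size of the machine, and how much of it a compiler can prevent when detection fails.

In this paper, we answer both questions up to constant factors for the depth of circuits on a square lattice. An attacker who holds a fraction $\rho$ of the chip can multiply the depth $T$ of an $n$-qubit circuit by
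\[
\Theta\big(1+(\rho n/T)^{1/3}\big),
\]
and a suitable compiler prevents anything worse. Laying the circuit out on the unoccupied rows and columns, the standard method for damaged grids, guarantees only a factor $O(1+\rho n)$. For example, when $\rho$ is of order $1/\sqrt n$, our compiler reduces the overhead for constant-depth circuits from order $n^{1/2}$ to order $n^{1/6}$, and no compiler does better. The results are asymptotic, and we report no experiments.

Section~\ref{sec:background} gives the model and reviews earlier work. Section~\ref{sec:main} states the result and then presents the attack and the defense. Section~\ref{sec:call} lists problems for further research, and Section~\ref{sec:conclusion} concludes.

\section{Background and Motivation}\label{sec:background}
The \textbf{\textit{chip}} is the grid graph on $\{1,\dots,L\}^2$, with one qubit at each site. Co-tenants \textbf{\textit{occupy}} an arbitrary set $F$ of at most $\rho L^2$ sites, where $0<\rho\le1$. The other sites are \emph{free}, and \emph{free distance} means distance along paths of free sites. The compiler knows $F$. The \textbf{\textit{victim circuit}} acts on $n=m^2$ logical qubits arranged in an $m\times m$ grid. It has at most $T$ layers, each consisting of disjoint one-qubit gates and two-qubit gates on neighbors.

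A \textbf{\textit{SWAP compilation}} places the logical qubits on distinct free sites of its choice. It executes each gate once, keeping the order of the gates on every qubit, and it may insert SWAP gates. All two-qubit gates act on adjacent free sites, and each counts as one gate.

Our attack also works against a \textbf{\textit{general compilation}}. This is any circuit of one-site and nearest-neighbor two-site channels on the free sites in which the logical inputs lie on distinct single sites, as do the logical outputs. The remaining qubits may start in any state that is independent of the input. We use this notion only for circuits that permute the computational basis, and require only the correct output with probability above $1/2$ on each basis input.

Upadhyay and Ghosh~\cite{stealthy} introduced SWAP injection and reported a median increase of about 25\% in SWAP overhead, with a maximum of about 55\%. Yuan and Zhang~\cite{yuan} showed that the depth overhead of compiling circuits with unrestricted connectivity is the routing number~\cite{acg} of the hardware graph. This is of order $m$ per layer on an $m\times m$ grid even without an attacker, so it does not describe the harm done to local circuits.

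The closest work concerns processor arrays with worst-case faults. Kaklamanis et al.~\cite{kaklamanis} showed that embeddings with constant load, dilation, and congestion tolerate only a constant number of faults. Eppstein~\cite{eppstein} determined the largest shallow grid minor of a damaged grid. In our notation, an $m\times m$ minor needs branch sets of radius $\Theta(\rho n)$ in the worst case, and the undamaged rows and columns attain this. Cole, Maggs, and Sitaraman~\cite{cms} emulate $T$ steps of an $L\times L$ array with $L^{1-\epsilon}$ faults in $O(T+L)$ steps. Their method repeats computations at several processors, which cannot be done with unknown quantum states, and its start-up time is large for shallow circuits.

For deep computations, slow links can be hidden by retiming, as developed by Leiserson and Saxe~\cite{retiming} and Kung and Lam~\cite{kunglam}. Andrews et al.~\cite{almz} hide latency in a related way. Our Lemma~\ref{lem:stream} applies these ideas. The contribution of this paper is the range $T<\rho n$, where we show that the delay cannot be hidden and determine its exact order. We know of no earlier tight bound in this range.

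It is worth explaining why we measure depth. If $m\le\min\{L/2,1/(16\rho)\}$, some square of side $2m$ has at most $16\rho n\le m$ occupied sites. Place the logical qubits where its first $m$ free rows meet its first $m$ free columns, and swap along these lines to perform each gate. The gaps along a line sum to at most $2m$, so a layer costs $O(n)$ SWAP gates. The SWAP count of a dense circuit can thus always be kept proportional to its size. A single gap, however, can have length of order $\rho n$, and all qubits wait and decohere while it is crossed.

\section{The Cost of SWAP Injection in Multi-tenant Computing}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ such that the following hold whenever $m\le\gamma\min\{L,1/\rho\}$.
\begin{enumerate}
\item[(a)] If $4\le T\le\rho n$, there are an occupied set and a victim circuit of CNOT and SWAP gates for which every general compilation has depth $\Omega((\rho nT^2)^{1/3})$.
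\item[(b)] For every $T\ge1$, every occupied set, and every victim circuit, a SWAP compilation of depth $O(T+(\rho nT^2)^{1/3})$ can be found in polynomial time. It uses only a square of side $O(m)$.
\end{enumerate}
Hence, for all $T\ge4$, the worst-case depth of the best SWAP compilation is $\Theta(T+(\rho nT^2)^{1/3})$.
\end{theorem}

The last statement follows from (a) and (b), because for $T>\rho n$ the term $T$ dominates and is forced by $T$ consecutive gates on one qubit.

The hypothesis on $m$ is necessary up to the value of $\gamma$. Clearly $m\le L$ is needed. If $m\ge2/\rho$, the attacker can occupy every $m$th row and column, as in~\cite{eppstein}. Every free component then has fewer than $n$ sites, so no circuit that connects all its qubits has a SWAP compilation.

The \emph{dilation} of a placement is the largest free distance between logical neighbors.

\begin{corollary}\label{cor:dilation}
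For $2\le m\le\gamma\min\{L,1/\rho\}$, the worst-case dilation of the best placement is $\Theta(1+(\rho n)^{1/3})$. In particular, for $1\le k\le L$ faults in an $L\times L$ grid and $m=\lfloor\gamma L\rfloor\ge2$, it is $\Theta(k^{1/3})$.
\end{corollary}

\subsection{The cross attack}
The attacker occupies small crosses arranged in a regular pattern. Evenly spaced obstacles also appear in Eppstein's bound for shallow minors~\cite{eppstein}. That proof uses planarity, whereas our layouts may cross themselves, so we need a different argument.

We use the Hex theorem~\cite{gale} in the following form. If the squares of a square board are colored with two colors, then some path of one color joins two opposite sides, where a path may step to any of the eight neighboring squares.

For an integer $b\le m/2$, let $B=\lfloor m/b\rfloor$. Divide a $Bb\times Bb$ corner of the logical grid into \emph{blocks} of side $b$. A \emph{group} is any $2\times2$ square of adjacent blocks.

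\begin{lemma}\label{lem:cross}
Let $m\le\min\{L,1/(2\rho)\}$ and $1\le b\le\rho n$. There is an occupied set such that, in every placement, two qubits of some group are at free distance greater than $(\rho nb^2)^{1/3}/2000$.
\end{lemma}

\begin{proof}
We have $b\le\rho n\le m/2$, so $B\ge2$ and $Bb\ge m/2$. Put $\Delta=\lfloor(\rho nb^2)^{1/3}/2000\rfloor$. If $\Delta=0$, the claim holds because distinct sites are at distance at least $1$. Otherwise let
\[
s=\big\lceil\sqrt{12\Delta/\rho}\,\big\rceil\le7\sqrt{\Delta/\rho}.
\]
Since $b\le\rho n$, we have $\Delta\le\rho n/2000$. This gives $s<m/6$. It also gives $\rho\Delta<1$, and hence $\Delta<s$.

Let $F$ consist of the sites with one coordinate divisible by $s$ and the other within $\Delta$ of a multiple of $s$. Then
\[
|F|\le2\,\frac Ls\Big\lceil\frac Ls\Big\rceil(2\Delta+1)\le\frac{12\Delta L^2}{s^2}\le\rho L^2.
\]

Assign the site $(x,y)$ to the \emph{district} $(\lfloor x/s\rfloor,\lfloor y/s\rfloor)$, and color the districts as a checkerboard. We claim that two sites of the same color at free distance at most $\Delta$ lie in the same district. If not, then since $\Delta<s$, their districts differ by exactly one in both coordinates. A shortest free path between them contains a site with $s\mid x$ and a site with $s\mid y$. These two sites are at most $\Delta$ apart, so the first belongs to $F$, a contradiction.

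Now suppose that a placement keeps every two qubits of every group within free distance $\Delta$. Choose one representative qubit in each block, and give the block the color of that qubit's site. By the Hex theorem, a path of blocks of one color joins two opposite sides, say left and right. Consecutive blocks of the path share a group. By the claim, all representatives on the path therefore lie in a single district $Q$.

Let $w=\min\{B,\lfloor s/\Delta\rfloor\}$. In each column of blocks, choose $w$ consecutive blocks that include a block of the path. Every qubit in the chosen blocks is within distance $w\Delta\le s$ of $Q$. These qubits occupy distinct sites of a square of side $3s$, so
\[
Bwb^2\le9s^2.
\]
If $w=B$, this gives $m\le6s$, which is false. Otherwise $w\ge s/(2\Delta)$, and
\[
mb\le36s\Delta\le252\,\Delta^{3/2}\rho^{-1/2}.
\]
Squaring gives $\rho nb^2\le252^2\Delta^3$, which contradicts the definition of $\Delta$. So some distance is at least $\Delta+1$.
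\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $b=\lfloor(T+6)/10\rfloor$, so that $T/13\le b\le T$. We first build a circuit on a line of $B$ segments of length $b$, numbered from $0$.

A ladder of CNOT gates of depth $b-1$ puts the parity $p_i$ of segment $i$ on its last qubit. Next, apply a CNOT from the last qubit of segment $i$ to the last qubit of segment $i+1$, first for all even $i$ and then for all odd $i$. Each of these two stages has depth $2b-1$, as the control is swapped next to the target and back. The last qubit of segment $i\ge1$ now holds $p_i+p_{i-1}$ if $i$ is odd, and $p_i+p_{i-1}+p_{i-2}$ if $i$ is even. In both cases this sum modulo two includes every input of segments $i-1$ and $i$.

Apply this circuit to each row and then to each column of the $Bb\times Bb$ corner. The depth is at most $2(5b-3)\le T$. If the line circuit has binary matrix $A$, the new circuit has matrix $A\otimes A$. Thus each group has an output bit that flips whenever any one input of the group is flipped.

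Consider a general compilation of depth $d$, with $F$ as in Lemma~\ref{lem:cross}. The state of an output site depends only on inputs within free distance $d$ of it. Since the output is correct with probability above $1/2$, the distribution of the bit just described changes when an input of its group is flipped. All inputs of the group therefore lie within free distance $d$ of one site, and within $2d$ of each other. Lemma~\ref{lem:cross} gives $d>(\rho nb^2)^{1/3}/4000$.
\end{proof}

\subsection{Moving qubits along clean lines}
We now turn to the defense. Divide a square of the chip into $4\times4$ patches called \emph{nodes}. A node is free if all 16 of its sites are free, and occupied otherwise. We call the logical qubits \emph{tokens}. In one \emph{round}, each token stays or moves to an adjacent free node, and then disjoint gates are applied, each to tokens in one node. A node may hold at most eight tokens at the end of a round.

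A round can be implemented in depth $O(1)$. Split the edges between nodes into four matchings and process them in turn. A node always holds a subset of the tokens with which it starts or ends the round, so it never holds more than 16. Two adjacent free nodes form a $4\times8$ rectangle, in which any rearrangement takes a bounded number of SWAP layers. Finally, partners within a node are made adjacent and the gates are applied. It therefore suffices to count rounds.

In a rectangle of nodes, a row or column is \emph{clean} if all its nodes in the rectangle are free. A \emph{crossing} is a node that lies on a clean row and a clean column. The first lemma is standard.

\begin{lemma}\label{lem:route}
In a rectangle of nodes with sides at most $W$, tokens on distinct crossings can be sent to any distinct crossings in $3W$ rounds, with at most three of these tokens in any node.
\end{lemma}

\begin{proof}
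Extend the requested moves to a permutation of the crossings. Every permutation of a rectangular array is a permutation within rows, followed by one within columns, followed by one within rows~\cite{acg}. In each stage, move every token straight to its destination without waiting. A node then holds at most one token traveling in each of two directions, and one that has arrived.
\end{proof}

The next lemma uses retiming~\cite{retiming,kunglam}. If all tokens move only right and up, then the gaps between clean lines delay the computation once, rather than once per layer.

\begin{lemma}\label{lem:stream}
Let a $W\times W$ square of nodes have clean columns $x_1<\dots<x_q$ and clean rows $y_1<\dots<y_q$. Consider a nearest-neighbor circuit of depth $T$ on a $\mu\times\mu$ grid, where $\mu+T\le q$ and qubit $(u,v)$ starts at $(x_u,y_v)$. It can be executed inside the square in $3T+2W$ rounds, with at most four tokens per node. Qubit $(u,v)$ ends at $(x_{u+T},y_{v+T})$.
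\end{lemma}

\begin{proof}
Call the nodes $(x_i,y_j)$ stations. We first give a virtual schedule in which moving to the next station takes one step. Each layer takes three steps:
\begin{enumerate}
\item The left token of each horizontal gate moves right, and the lower token of each vertical gate moves up. Partners now share a station, and the layer is applied.
\item Every token that has not yet moved right does so.
\item Every token that has not yet moved up does so.
\end{enumerate}
This shifts the layout by one station in each direction. A station holds at most two tokens after step 1 or step 2, and at most one after step 3. Let all tokens be stationary before virtual time $0$ and after virtual time $3T$.

In the real schedule, a token that is at station $(x,y)$ at virtual time $\tau$ is there at the end of round $\tau+x+y$. Here $1\le x,y\le W$. A virtual move across a gap of length $e$ is thus allotted $e+1$ rounds. The token travels for $e$ rounds and waits for one. A token that stays for one virtual step stays for one round.

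The tokens of a gate are together at the same real time, so the gate can be applied then. The gates on each token keep their order, because $\tau+x+y$ increases along its trajectory. The initial layout is in place at round $0$ and the final layout at round $3T+2W$.

It remains to count the tokens in a node $(x,y)$ after round $r$. Put $\tau=r-x-y$. If the node is a station, each such token is there at virtual time $\tau$ or $\tau+1$, so there are at most four. Otherwise the node lies on at most one of the chosen lines. Each such token was at the preceding station of that line at virtual time $\tau$, so there are at most two.
\end{proof}

\subsection{Folding a grid around obstacles}
Lemma~\ref{lem:stream} deals with sparse interference but costs time proportional to the width of the region. For shallow circuits we must keep the regions small, and some of them will be too heavily occupied to use. The next lemma, the main step of the defense, folds a large grid into the usable regions without tearing it.

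The idea is to map the grid onto a thickened tree. Each dyadic square of the grid receives its own obstacle-free lane. The boundary of the square stays in the lanes of its ancestors, while its interior is pulled out along its own lane. The tree grows from a point near which obstacles are scarce at every scale.

\begin{lemma}\label{lem:fold}
Let $g=2^h$ and $\sigma$ be integers, with $h,\sigma\ge1$. Suppose that at most $g^2/4$ cells of a square array of side $24g^2\sigma$ are bad, and call the others good. Let $M=2g^3\sigma$. There is a map $f$ from the $M\times M$ grid to the good cells such that:
\begin{enumerate}
\item[(i)] adjacent vertices are mapped to cells at $\ell_\infty$ distance at most $2$;
\item[(ii)] each cell has at most $128g^2$ preimages.
\end{enumerate}
\end{lemma}

\begin{proof}
All coordinates in this proof are integers starting from $0$. Define
\[
a_j=2^{j+1}g\sigma,\qquad R_j=\tfrac32a_j\qquad(j\ge0),
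\]
\[
\sigma_j=g\sigma/2^j,\qquad \ell_j=M/2^j\qquad(0\le j\le h).
\]
Then $a_j/\sigma_j=2\cdot4^j$, $\ell_h=a_h=ga_0$, and $R_0=3\sigma_0$. The array has side $12a_h$.

\emph{Step 1: a root with few bad cells nearby.} We claim that there is $z\in[0,6a_h)^2$ such that $z+[0,6a_j)^2$ contains at most $4^j$ bad cells for every $0\le j\le h$.

We use the Vitali covering argument. If the claim fails, choose a violating square for every $z$. Go through these squares in order of decreasing size, keeping each one that is disjoint from those already kept. Let the kept squares have sides $6a_{j_1},6a_{j_2},\dots$. They are disjoint and each violates its bound, so $\sum_i4^{j_i}<g^2/4$.

The square of every $z$ meets a kept square that is at least as large. If that square has side $6a_{j_i}$, then $z$ lies in a square of side $12a_{j_i}$ determined by it. Counting the points $z$ gives
\[
36a_h^2\le144a_0^2\sum_i4^{j_i}<36g^2a_0^2=36a_h^2,
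\]
a contradiction. From now on, $z$ is the origin of the array.

\emph{Step 2: lanes.} For $0\le j\le h$, divide $[a_j,2a_j)$ into $2\cdot4^j$ intervals $[c,c+\sigma_j)$. Each interval defines a \emph{lane} of level $j$, namely
\[
\begin{array}{ll}
[0,6a_j)\times[c,c+\sigma_j)&\text{if $j$ is even},\\[2pt]
{[c,c+\sigma_j)}\times[0,6a_j)&\text{if $j$ is odd}.
\end{array}
\]
By Step 1, at least $4^j$ lanes of level $j$ contain no bad cell. The $M\times M$ grid is partitioned into $4^j$ dyadic squares of side $\ell_j$, which we call squares of level $j$. Assign these squares to distinct lanes of level $j$ without bad cells. The ranges $[a_j,2a_j)$ are disjoint, so every cell lies in at most one horizontal lane and one vertical lane.

\emph{Step 3: staircases.} Fix a vertex $v$. Let $c_j$ be the coordinate $c$ of the lane assigned to the square of level $j$ containing $v$. For $R_1\le t\le2a_h$, let the \emph{level} of $(v,t)$ be the largest $j\in\{1,\dots,h\}$ with $t\ge c_{j-1}+c_j$, or $0$ if there is none. If the level is $j$, put
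\[
\Gamma_v(t)=
\begin{cases}
(t-c_j,\;c_j)&\text{if $j$ is even},\\
(c_j,\;t-c_j)&\text{if $j$ is odd}.
\end{cases}
\]
The formulas for $j-1$ and $j$ agree at $t=c_{j-1}+c_j$. Hence $\Gamma_v$ moves by one cell when $t$ increases by one. Since $a_j\le c_j<2a_j$, at level $j$ we have
\begin{equation}\label{eq:range}
R_j\le t<R_{j+2}=6a_j,\qquad 0\le t-c_j<5a_j.
\end{equation}
Also $c_{j-1}+c_j\ge R_j$. Therefore, for $1\le j\le h$,
\begin{equation}\label{eq:share}
\Gamma_v(t)\text{ depends only on }c_0,\dots,c_{j-1}\text{ if }t\le R_j.
\end{equation}

\emph{Step 4: the map.} Let $\delta_i(x)$ be the distance from $x$ to the nearer endpoint of the dyadic interval of $\ell_i$ integers that contains it. For $v=(x,y)$, define
\[
p(x)=\min_{1\le i\le h}\big(R_i+\delta_i(x)\big),\quad t(v)=\min\{p(x),p(y)\}.
\]
Then $R_1\le t(v)\le R_h+\ell_h/2=2a_h$, and $t$ changes by at most one between adjacent vertices.

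To spread vertices across the width of a lane, let $r\in[0,2\sigma_0)$ be the residue of $x+y$ modulo $2\sigma_0$, and put
\[
\omega(v)=\min\{r,\,2\sigma_0-1-r\},\qquad o(v)=\Big\lfloor\frac{\omega(v)R_0}{t(v)}\Big\rfloor.
\]
The function $\omega$ takes values in $[0,\sigma_0)$ and changes by at most one between adjacent vertices. Finally, define
\[
f(v)=\Gamma_v(t(v))+(o(v),o(v)).
\]
Let $j$ be the level of $(v,t(v))$. By~\eqref{eq:range}, $o(v)<\sigma_0R_0/R_j=\sigma_j\le a_j$. Using~\eqref{eq:range} again, $f(v)$ lies in the lane of the square $S$ of level $j$ that contains $v$. In particular, $f(v)$ is good. We say that $v$ is \emph{charged} to $S$.

\emph{Step 5: proof of (i).} Let $v,v'$ be adjacent. If they lie in the same square of level $h$, then $\Gamma_v=\Gamma_{v'}$. Otherwise, let $j\ge1$ be the first level at which their squares differ. The coordinate in which they differ has $\delta_j=0$ for both vertices, so $t(v),t(v')\le R_j$. By~\eqref{eq:share}, their staircases agree in this range. In both cases, $\Gamma_v(t(v))$ and $\Gamma_{v'}(t(v'))$ are at distance at most one.

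Since $t(v),t(v')\ge2R_0$, we also have
\[
\Big|\frac{\omega(v)R_0}{t(v)}-\frac{\omega(v')R_0}{t(v')}\Big|\le\frac12+\frac{\sigma_0}{4R_0}<1.
\]
So $|o(v)-o(v')|\le1$, which proves (i).

\emph{Step 6: proof of (ii).} Fix a cell and a square $S$ of level $j$ whose lane contains it. We count the vertices that are charged to $S$ and mapped to this cell. The coordinate across the lane determines their common offset $o$. The coordinate along the lane then determines their common value $t$, and $t<R_{j+2}$ by~\eqref{eq:range}.

The equation $p(x)=t$ has at most four solutions along a side of $S$. To see this, let $j'=\min\{j+1,h\}$. The terms of $p$ with $i>j'$ are at least $R_{j+2}>t$ and can be ignored. On a dyadic interval of length $\ell_{j'}$, each remaining term has the form $\min\{\alpha+x,\beta-x\}$. Their minimum has the same form, so it takes each value at most twice. A side of $S$ consists of at most two such intervals. The vertices being counted therefore lie on at most four rows and four columns of $S$.

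Given $t$ and $o$, the value $\omega$ lies in a half-open interval of length $t/R_0<2^{j+2}$. It thus has at most $2^{j+2}$ possible values. Since $2\sigma_0$ divides $\ell_j$, each value of $\omega$ occurs exactly $\ell_j/\sigma_0$ times in each row or column of $S$. The count is at most
\[
8\cdot2^{j+2}\cdot\frac{\ell_j}{\sigma_0}=\frac{32M}{\sigma_0}=64g^2.
\]
A cell lies in at most two lanes, which proves (ii).
\end{proof}

\subsection{The compiler}
The compiler divides the chip into cells of side $D\approx gT$ and the circuit into blocks of side about $T$. Each cell can hold about $g^2$ blocks. About $\rho n/D$ cells are unusable, and Lemma~\ref{lem:fold} needs this number to be below $g^2$. This balance gives $D^3\approx\rho nT^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $K=10^9$ and $\gamma=1/(32K)$. For any integer $\Lambda\le L$, the chip contains at least $L^2/(4\Lambda^2)$ disjoint squares of side $\Lambda$. One of them has at most $4\rho\Lambda^2$ occupied sites. If $\rho n<1/4$, taking $\Lambda=m$ gives an entirely free square, and we are done.

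Assume that $\rho n\ge1/4$, and first suppose that $T\le\lceil\rho n\rceil$. Then $T\le4\rho n$.

\emph{Parameters.} Let $g\ge2$ be the least power of two with $g^3T\ge K\rho n$. Then $g^3T\le8K\rho n$, and hence $4g^3T\le m$. Put
\[
\sigma=\Big\lceil\frac m{4g^3T}\Big\rceil,\qquad D=100gT=O\big((\rho nT^2)^{1/3}\big).
\]
A \emph{cell} is a $D\times D$ square of nodes. An array of $24g^2\sigma$ by $24g^2\sigma$ cells has side $\Lambda=9600g^3\sigma T\le4800m\le L$, measured in qubits. Choose such an array on the chip with at most $4\rho\Lambda^2\le10^8\rho n$ occupied sites. It has at most that many occupied nodes.

\emph{Good cells.} The \emph{neighborhood} of a cell consists of the cells of the array at $\ell_\infty$ distance at most $4$ from it. Call a cell bad if its neighborhood has more than $D/2$ occupied nodes. Each node lies in at most $81$ neighborhoods, so the number of bad cells is at most
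\[
\frac{162\cdot10^8\rho n}{100gT}\le\frac{1.62\cdot10^8}{K}\,g^2\le\frac{g^2}4.
\]
In each good cell, choose $50gT$ rows and $50gT$ columns of nodes that are clean throughout its neighborhood. Their $2500g^2T^2$ intersections are the \emph{stations} of the cell.

\emph{Placement.} Divide the logical grid into blocks of side $2T$, truncated at the boundary. There are $\lceil m/(2T)\rceil\le2g^3\sigma$ blocks per side. Lemma~\ref{lem:fold} therefore assigns each block a good \emph{home cell}. A cell is home to at most $128g^2\cdot4T^2=512g^2T^2$ tokens, so each token can be given its own \emph{home station} in that cell. This placement does not depend on the gates of the circuit.

\emph{Phases.} We use a standard light-cone decomposition. There are four ways to partition the blocks into $2\times2$ \emph{tiles}, obtained by shifting by one block in either direction. Tiles are truncated at the boundary.

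The \emph{past} of a gate consists of the gate and all gates that must precede it. Its qubits lie in a square of side $2T$, and hence within one tile of one of the four partitions. In phase $i$, for $i=1,\dots,4$, we execute every remaining gate whose past lies within a tile of partition $i$. Every gate is executed exactly once. Its predecessors are executed either in an earlier phase or in the same phase and tile. Each phase thus consists of independent circuits of depth at most $T$ on tiles of side at most $4T$.

\emph{Executing a phase.} Choose one block in each tile, and assign the tile to that block's home cell. A cell receives at most $128g^2\le(12g)^2$ tiles. They fit side by side in a grid of side $\mu=48gT$. Send their tokens to the corresponding stations of the cell, as described below.

Since $\mu+T\le50gT$, Lemma~\ref{lem:stream} executes the circuits of all these tiles in $3T+2D$ rounds. The cells work in parallel, as each computation stays inside its cell. Afterwards, send all tokens back to their home stations.

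\emph{Transfers.} By Lemma~\ref{lem:fold}(i), a transfer takes tokens from a good cell $X$ to a good cell $Y$ at $\ell_\infty$ distance at most $4$. The smallest rectangle containing $X$ and $Y$ lies in both neighborhoods. The stations of both cells are therefore crossings of this rectangle. Lemma~\ref{lem:route} moves all tokens bound from $X$ to $Y$ in $15D$ rounds.

Classify the pairs $(X,Y)$ by the displacement $Y-X$ and by the coordinates of $X$ modulo $5$. There are $O(1)$ classes, and the rectangles within a class are disjoint. Process the classes one after another. Apart from the at most three tokens being routed, a node holds at most one token that has yet to leave and one that has already been delivered. The capacity of eight is respected.

Each phase takes $O(D)$ rounds. The whole circuit is executed in depth $O((\rho nT^2)^{1/3})$, and every token ends at its home station.

\emph{Deeper circuits.} If $T>T_0=\lceil\rho n\rceil$, cut the circuit into at most $2T/T_0$ pieces of depth at most $T_0$. All pieces use the same placement. Each costs $O((\rho nT_0^2)^{1/3})=O(T_0)$, for a total of $O(T)$.

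The construction needs only counting, searching over the sites of the chip, and the bipartite matchings behind Lemma~\ref{lem:route}. It takes time polynomial in $L$ and $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dilation}]
Use the placement above with $T=1$. It does not depend on the circuit, and it lets a gate on any logical edge be executed in depth $d=O(1+(\rho n)^{1/3})$. The endpoints of the edge are therefore within free distance $2d+1$.

For the lower bound we may assume that $\rho n\ge1$, since the dilation is always at least one. Apply Lemma~\ref{lem:cross} with $b=1$. Two qubits of a group are at free distance at most twice the dilation, so the dilation is $\Omega((\rho n)^{1/3})$. The last statement is the case $\rho=k/L^2$.
\end{proof}

\subsection{Scope and limitations}
The compiler can be combined with buffer qubits, a common defense against crosstalk~\cite{survey,buffer}. To keep the victim at $\ell_\infty$ distance greater than $r$ from all co-tenants, treat the sites within distance $r$ of $F$ as occupied. Theorem~\ref{thm:main}(b) then applies with $(2r+1)^2\rho$ in place of $\rho$. We make no claim about how much crosstalk remains.

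Our constants were chosen to keep the proofs short, and they are far too large for present devices. The compiler uses $O(nd)$ SWAP gates when its depth is $d$. For shallow circuits, this bound exceeds the $O(nT)$ of the simple layout in Section~\ref{sec:background}. The lower bound assumes that each input and output is held in one qubit and that all information travels at bounded speed. It does not cover teleportation with instantaneous chip-wide classical feed-forward.

\section{Call to Action}\label{sec:call}
The result suggests the following work for compiler designers and providers.
\begin{itemize}
\item \textbf{Practical Compilers:} Find versions of the folding construction with small constants, and determine the chip size at which they overtake current routing heuristics.
\item \textbf{Depth and SWAP Count Together:} Each measure can be controlled separately. Their joint trade-off for $T<\rho n$ remains open, and both affect the fidelity of a computation.
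\item \textbf{Geometry-Aware Scheduling:} The attack uses many small, evenly spread allocations. Schedulers should be evaluated by the shapes that they allow tenants to occupy, as well as by the number of qubits that they grant.
\item \textbf{Other Architectures:} The corresponding exponents should be determined for three-dimensional lattices and for chips with a limited number of long-range couplers.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}
On a square-lattice chip, adversarial SWAP injection can increase the depth of a local circuit by a factor $\Theta(1+(\rho n/T)^{1/3})$. This holds up to a constant factor of the occupancy at which the attacker can shut the victim out altogether. The attack causes a polynomial slowdown for shallow circuits, even if the compiler resynthesizes them. A compiler that folds the circuit around the occupied qubits holds the slowdown to this level for every attack, without having to decide which tenants are malicious.

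\end{document}
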